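\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Exa}[Th]{Example}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\h}{\operatorname{ht}}

\begin{document}

\title{Triangular numbers and universality of the entropy\\ of affine permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\hrule
\begin{abstract}
Chapelier-Laget, Gerber, Jacon and Lecouvey showed that the entropy of affine permutations of period $n$ takes every nonnegative integer value exactly when $n\geq5$. Their argument combines the 290-Theorem, computer verifications and Hall's theorem on differences of permutations. We give a short proof which needs none of these. An explicit formula turns three triangular numbers into five displacements, and these are realised modulo $n$ by one cycle and at most one further transposition. The only arithmetic input is Gauss's theorem on triangular numbers.
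\end{abstract}
\hrule

\section*{Introduction}

\subsubsection*{Sums of squares under constraints}

An integer-valued function is called \emph{universal} if its image is $\N=\{0,1,2,\ldots\}$. The oldest examples are the sum of four squares, by Lagrange's theorem, and the sum of three triangular numbers, by Gauss's theorem \cite{Gauss}. From the latter, Cauchy deduced his lemma on four integers with given sum and given sum of squares, see \cite{Nathanson}. In the same vein, Uchiyama \cite{Uchiyama} proved in 1977 that every positive even integer is the sum of the squares of five integers adding up to zero, and determined when four are enough.

\medskip

Such questions also arise in representation theory. Granville and Ono \cite{GO} proved that the size of $n$-core partitions is universal for $n\geq4$. Gerber and Norton \cite{GN} recently obtained analogues for charged multipartitions, making repeated use of the theorems of Gauss, Legendre and Lagrange. The size of an $n$-core is an instance of the \emph{atomic length} that Chapelier-Laget and Gerber \cite{CG} attach to a dominant weight. For the sum $\rho$ of the fundamental weights in type $A_{n-1}^{(1)}$, Chapelier-Laget, Gerber, Jacon and Lecouvey \cite{CGJL} identified the atomic length of an affine permutation $w$ with its \emph{entropy}
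\[
E(w)=\frac12\sum_{i=1}^n\bigl(w(i)-i\bigr)^2 .
\]
Their main theorem states that $E$ is universal if and only if $n\geq5$.

\medskip

The proof in \cite{CGJL} first produces a vector of $\Z^n$ with zero sum and prescribed norm, by means of the 290-Theorem of Bhargava and Hanke \cite{BH} and a computer search. Its coordinates are then rearranged into the displacements $w(i)-i$ of an affine permutation by a theorem of Hall \cite{Hall}, which rests on an iterated exchange procedure.

\subsubsection*{Five displacements and two cycles}

In this note, we replace both steps by explicit constructions. The vector is given by the closed formula \eqref{eq_vector}, in terms of three triangular numbers. It has at most five nonzero coordinates, whatever the value of $n$, and this makes a general rearrangement theorem unnecessary. Indeed, modulo $n$, five nonzero steps with zero sum either trace out a cycle or contain two opposite steps. In the second case, the other steps trace out a cycle of length at most three, and the opposite pair fits either inside this cycle or next to it. This is Lemma \ref{lem_steps}, which is the main point of the note. The whole proof of the statement on $E$ consists of Lemma \ref{lem_squares}, Lemma \ref{lem_steps} and the paragraph combining them in Theorem \ref{th_main}.

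\medskip

Several ingredients are borrowed. The division into two steps comes from \cite{CGJL}. The statement of Lemma \ref{lem_squares} is contained in Uchiyama's theorem, and our formula is a special case of Cauchy's substitution. The statement of Lemma \ref{lem_steps} is a special case of Hall's theorem, so that our contribution there is the direct proof. Describing cycles by their partial sums is standard; see \cite{Aliabadi} for a systematic use in Hall's problem.

\medskip

Section \ref{sec_entropy} fixes the notation, gives a brief proof that entropy and atomic length agree, and settles the arithmetic step. Section \ref{sec_steps} contains the construction of the permutation and the proof of the theorem. The statement in \cite[Section 2.2]{CGJL} also records, as an auxiliary first item, Hall's theorem for $\Z/n\Z$ written as a sumset equality. We never use it, but we include a proof in Appendix \ref{app_sumset} so that every item of that statement is covered.

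\section{Entropy, atomic length and sums of five squares}
\label{sec_entropy}

In this section, we express the problem in terms of the Euclidean norm, and solve it when the congruence conditions are ignored.

\subsection{Affine permutations and their displacements}

Fix $n\geq2$. An \emph{affine permutation} is a bijection $w:\Z\to\Z$ with $w(i+n)=w(i)+n$ for all $i$ and $\sum_{i=1}^n(w(i)-i)=0$. It is determined by its window $[w(1),\ldots,w(n)]$. These bijections form the affine Weyl group $W$ of type $A_{n-1}^{(1)}$, whose generator $s_i$ exchanges $j$ and $j+1$ for all $j\equiv i \pmod n$, see \cite[Section 8.3]{BB}. Taking the displacements $x_i=w(i)-i$ identifies $W$ with
\[
\Delta_n=\{x\in\Z^n \mid x_1+\cdots+x_n=0, \text{ and } x_1+1,\ldots,x_n+n \text{ are distinct modulo } n\},
\]
and identifies $E$ with the quadratic form $Q(x)=\frac12\sum_i x_i^2$.

\medskip

The rest of this paragraph serves only to translate the result into the language of root systems. Denote by $\alpha_i$ the simple roots, with indices read modulo $n$, and by $\h$ the linear form on their span taking the value $1$ on each of them. The weight $\rho$ satisfies $s_i\rho=\rho-\alpha_i$ for all $i$.

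\begin{Def}[\cite{CG}]
The \emph{atomic length} of $w\in W$ for the weight $\rho$ is $\sL(w)=\h(\rho-w\rho)$.
\end{Def}

\begin{Prop}[\cite{CGJL}]\label{prop_atomic}
The functions $\sL$ and $E$ coincide on $W$.
\end{Prop}

\begin{proof}
For integers $p\leq q$, put $\alpha_{p,q}=\alpha_p+\cdots+\alpha_{q-1}$ and $\alpha_{q,p}=-\alpha_{p,q}$. The action of the generators on the simple roots reads $s_j\alpha_i=\alpha_{s_j(i),s_j(i+1)}$. By additivity and composition, $w\alpha_{p,q}=\alpha_{w(p),w(q)}$ for all $w\in W$. Therefore
\[
\sL(ws_i)-\sL(w)=\h(w\alpha_i)=w(i+1)-w(i)=E(ws_i)-E(w).
\]
For the last equality, compute $E$ over a period containing $i$ and $i+1$, and expand the two squares that change. Both functions vanish at the identity, so they are equal.
\end{proof}

\subsection{From three triangular numbers to five squares}

We rely on the following classical result.

\begin{Th}[{Gauss \cite[Art.~293]{Gauss}}]\label{th_gauss}
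Every nonnegative integer is a sum of three numbers of the form $j(j+1)/2$ with $j\in\N$.
\end{Th}

The integers $j$ and $-1-j$ give the same value of $j(j+1)/2$, and one of them is even. Each triangular number can thus be written $2a^2+a$ with $a\in\Z$.

\begin{Lem}\label{lem_squares}\leavevmode
\begin{enumerate}
\item Every $k\in\N$ equals $Q(x)$ for some $x\in\Z^5$ with zero sum.
\item No $x\in\Z^4$ with zero sum satisfies $Q(x)=14$.
\end{enumerate}
\end{Lem}

\begin{proof}\leavevmode
\begin{enumerate}
\item For $k=0$, take $x=0$. Otherwise, write $k-1=(2a^2+a)+(2b^2+b)+(2c^2+c)$ by Theorem \ref{th_gauss}, and take
\begin{equation}\label{eq_vector}
x=(a+b+c+1,\ \ a-b-c,\ \ b-c-a,\ \ c-a-b,\ \ -1).
\end{equation}
Its coordinates add up to $0$, and their squares to $4(a^2+b^2+c^2)+2(a+b+c)+2=2k$.
\item If $x_4=-(x_1+x_2+x_3)$, then $2Q(x)=(x_1+x_2)^2+(x_1+x_3)^2+(x_2+x_3)^2$. Three squares with sum $28$ would all be even, by reduction modulo $4$. Then $7$ would be a sum of three elements of $\{0,1,4\}$, which it is not.\qedhere
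\end{enumerate}
\end{proof}

\section{A five-term rearrangement problem and universality}
\label{sec_steps}

It remains to pad the vector \eqref{eq_vector} with zeros and to order its coordinates so as to land in $\Delta_n$.

\subsection{Permutations with at most five nonzero steps}

The \emph{steps} of a permutation $\sigma$ of $\Z/n\Z$ are the $n$ residues $\sigma(p)-p$, counted with multiplicity. We write $p\to q$ for $\sigma(p)=q$.

\begin{Lem}\label{lem_steps}
Assume $m\leq5\leq n$, and let $d_1,\ldots,d_m$ be nonzero elements of $\Z/n\Z$ with zero sum. Then some permutation of $\Z/n\Z$ has exactly $d_1,\ldots,d_m$ as its nonzero steps.
\end{Lem}

\begin{proof}
For $m=0$, take the identity. If the partial sums $p_j=d_1+\cdots+d_j$, $0\leq j<m$, are distinct, take the cycle $p_0\to p_1\to\cdots\to p_{m-1}\to p_0$.

Otherwise, the list splits into two nonempty lists with zero sum. Each has at least two terms, since no $d_i$ is zero. Hence one of them is a pair $(d,-d)$ and the other has two or three terms. The latter is too short to split again, so it is realised by a cycle as above. Let $B$ be the support of this cycle. As $|B|\leq3$, any two points of $B$ are joined by an arrow. We add the steps $d$ and $-d$ in one of two ways.
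\begin{enumerate}
\item Suppose that $p+d$ and $q+d$ lie outside $B$ for two distinct points $p,q\in B$. Name them so that $p\to q$, and replace this arrow by
\[
p\to p+d\to q+d\to q .
\]
The middle arrow keeps the step $q-p$, and the other two have steps $d$ and $-d$.
\item If there are no such points, then $|B\cup(B+d)|\leq|B|+1\leq4<n$. Choose $t\notin B\cup(B+d)$. Both $t$ and $t-d$ lie outside $B$, and we adjoin the transposition exchanging them.\qedhere
\end{enumerate}
\end{proof}

\subsection{Proof of the universality theorem}

\begin{Th}\label{th_main}
Let $n\geq2$. Each of the following assertions holds if and only if $n\geq5$:
\begin{enumerate}
\item[(a)] the form $Q$ is universal on $\Delta_n$,
\item[(b)] the entropy $E$ is universal on $W$,
\item[(c)] the atomic length $\sL$ is universal on $W$.
\end{enumerate}
\end{Th}

\begin{proof}
By Section \ref{sec_entropy}, the three functions have the same image. It lies in $\N$, because $\sum x_i^2\equiv\sum x_i\pmod 2$. For $n\leq4$, it misses $14$, by Lemma \ref{lem_squares}(2) and padding with zeros.

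Let $n\geq5$ and $k\in\N$. Padding the vector of Lemma \ref{lem_squares}(1) with zeros gives $x\in\Z^n$ with zero sum, $Q(x)=k$, and at most five nonzero coordinates. Apply Lemma \ref{lem_steps} to the residues of the $m\leq 5$ coordinates that are not divisible by $n$. The resulting permutation $\sigma$ has $n-m$ fixed points, one for each remaining coordinate. We may therefore reorder the coordinates of $x$ so that $i+x_i\equiv\sigma(i)\pmod n$ for $1\leq i\leq n$. Then $x\in\Delta_n$, and $Q(x)$ is still $k$.
\end{proof}

\begin{Exa}
Take $k=14$. From $13=10+3+0$ we get $(a,b,c)=(2,1,0)$ and $x=(4,1,-1,-3,-1)$. This list splits into $(1,-1)$ and $(4,-3,-1)$. The second part gives the cycle $0\to4\to1\to0$, so that $B=\{0,1,4\}$ and $d=1$.
\begin{enumerate}
\item For $n=6$, the arrow $4\to1$ is replaced by $4\to5\to2\to1$. We obtain $w=[0,1,3,5,2,10]$.
\item For $n=5$, the set $B\cup(B+1)$ misses $t=3$, and we adjoin the transposition of $2$ and $3$. We obtain $w=[0,3,2,1,9]$.
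\end{enumerate}
Both affine permutations have entropy $14$.
\end{Exa}

\begin{Rem}
For every $n\geq5$, the affine permutation constructed above moves at most five of the integers $1,\ldots,n$. By Lemma \ref{lem_squares}(2), this bound cannot be lowered.
\end{Rem}

\appendix
\section{The sumset equality}
\label{app_sumset}

Nothing above depends on this appendix. The argument is Hall's exchange procedure \cite{Hall} in condensed form, and no novelty is claimed for it. In $(\Z/n\Z)^n$, let $\mathcal A_n$ be the set of vectors with distinct coordinates and $H_n$ the set of vectors with zero sum.

\begin{Prop}[Hall]
For all $n\geq2$, we have $\mathcal A_n+\mathcal A_n=\mathcal A_n-\mathcal A_n=H_n$.
\end{Prop}

\begin{proof}
Clearly $\mathcal A_n=-\mathcal A_n$ and $\mathcal A_n-\mathcal A_n\subseteq H_n$. We must show that every element of $H_n$ lists, in some order, the steps of a permutation. This is true of the zero vector, from which all of $H_n$ is reached by repeatedly changing two coordinates while keeping their sum. So let $\sigma$ be a permutation, and let us replace its steps at two points $u\neq v$ by residues $d,e$ with the same sum.

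Put $c=u+v+d$, $p_0=u$, $p_1=v$, and $p_{j+1}=\sigma^{-1}(c-p_j)$ for $j\geq1$. Since $p\mapsto\sigma^{-1}(c-p)$ is a permutation, there is a least $r\geq1$ with $p_{r+1}\in\{u,v\}$, and $p_0,\ldots,p_r$ are distinct. Let $z$ be the element of $\{u,v\}$ other than $p_{r+1}$. Define
\[
\tau(p_{j-1})=\sigma(p_{j+1})=c-p_j\quad(1\leq j\leq r),\qquad \tau(p_r)=\sigma(z),
\]
and $\tau=\sigma$ elsewhere. This is a permutation, because $\{p_2,\ldots,p_{r+1},z\}=\{p_0,\ldots,p_r\}$. Its step at $p_0$ is $c-v-u=d$. For $2\leq j\leq r$, its step at $p_{j-1}$ is $c-p_j-p_{j-1}$, which is the step of $\sigma$ at $p_j$. The steps of any permutation add up to zero, so the step of $\tau$ at $p_r$ is $e$.
\end{proof}

\end{document}
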